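\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title[An explicit counterexample for one-sided maximal operators]{An Explicit Two-Weight Counterexample for One-Sided Maximal Operators in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two-weight condition $A_{p,d}^+$ is equivalent to the weak $(p,p)$ inequality for the one-sided maximal operator $M_d^+$ when $d=1$ (Sawyer) and when $d=2$ (Forzani, Mart\'in-Reyes and Ombrosi). Wang recently proved that it is not sufficient when $d\ge3$ and $1<p<\infty$. We give a short proof of Wang's theorem by showing that
$$
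w=\one_{\{0\le x_1+x_2\le1,\ 0\le x_3\le1\}},
\qquad
v(x)=\frac{(1+|x_1+x_2|)^{2p-1}}{(1+|x_3|)^{2p+1}}
$$
is a counterexample in every dimension $d\ge3$. The proof is a direct computation in $\R^d$. A variant shows that the condition does not even imply the restricted weak-type inequality.
\end{abstract}

\maketitle

\section{Introduction}

If the Hardy--Littlewood maximal operator on the line is allowed to average only to the right of a point, one obtains
$$
M_1^+f(x)=\sup_{h>0}\frac1h\int_x^{x+h}|f(t)|\,dt.
$$
This is also the ergodic maximal operator of the translation flow. Its weighted theory begins with Sawyer~\cite{SawyerOneSided} and was developed further in \cite{MRNew,MROT}, among other works.

The $d$-dimensional version is
$$
M_d^+f(x)=\sup_{h>0}\frac1{h^d}\int_{x+[0,h]^d}|f(y)|\,dy,
\qquad x\in\R^d.
$$
Let $1<p<\infty$ and $p'=p/(p-1)$. For weights $w,v$, put $\sigma=v^{-1/(p-1)}$, $w(E)=\int_Ew$, and
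$$
\|g\|_{L^{p,\infty}(w)}=\sup_{\lambda>0}\lambda\,w(\{|g|>\lambda\})^{1/p}.
$$
With $Q^-=a+[-h,0]^d$ and $Q^+=a+[0,h]^d$, the one-sided Muckenhoupt constant is
$$
A_{p,d}^+(w,v)=\sup_{a\in\R^d,\ h>0}\frac{w(Q^-)\,\sigma(Q^+)^{p-1}}{h^{dp}}.
$$
It is finite whenever $M_d^+$ maps $L^p(v)$ boundedly into $L^{p,\infty}(w)$. The converse was proved for $d=1$ by Sawyer~\cite{SawyerOneSided}, and for $d=2$ by Forzani, Mart\'in-Reyes and Ombrosi~\cite{FMO}, who applied it to bi-parameter flows. Ombrosi~\cite{Ombrosi} treated a dyadic operator in all dimensions, and Berra~\cite{Berra} obtained restricted weak-type versions of the dyadic and planar results.

For $d\ge3$ the converse is false. Counterexamples at the endpoint $p=1$ in dimension three, due to Ombrosi and Nazarov, are reported in \cite{Wang} as a personal communication. For $p>1$, Wang proved the following theorem, and our purpose is to give a simpler proof of it.

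\begin{theorem}[{Wang \cite[Theorem 1.1]{Wang}}]\label{thm:main}
For every $1<p<\infty$ and every $d\ge3$, there are locally integrable weights $w\ge0$ and $v>0$ on $\R^d$ with
$$
A_{p,d}^+(w,v)<\infty
\qquad\text{and}\qquad
\|M_d^+\|_{L^p(v)\to L^{p,\infty}(w)}=\infty.
$$
\end{theorem}

Two ideas are taken from \cite{Wang}. The first is that a separation in the third coordinate turns averages over cubes into a two-dimensional Hardy operator. For that operator, Sawyer~\cite{Sawyer} had shown that the strong-type inequality requires more than a single Muckenhoupt-type condition. The second is to put $w$ on an antidiagonal and to let $\sigma$ decay like the distance to it raised to the power $-p'-1$, which produces a logarithmic divergence.

Wang implements these ideas with discrete measures on an $N\times N$ grid, and finds a bad function by duality. He then transfers each finite example to $\R^3$, normalizes and glues infinitely many of them, and extends the result to $d>3$ by a separate argument.

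We avoid these steps by making two changes. We use the whole antidiagonal, so that the weights are invariant under translations along it. An explicit test function then has a large maximal function at every point of a long piece of the support of $w$, and no duality is needed. We also include a power of $1+|x_3|$ in $v$. This gives the correct normalization at all large scales at once, so there is nothing to glue. The coordinates $x_4,\dots,x_d$ contribute only volume factors. No earlier result is used in the proof.

Section~2 defines the weights and checks the Muckenhoupt condition. Section~3 completes the proof of Theorem~\ref{thm:main}, and ends with an extension to restricted weak type.

\section{The weights and the Muckenhoupt condition}

Fix $1<p<\infty$ and $d\ge3$. We write $C_p$ for constants that depend only on $p$. Let
$$
T=\{x\in\R^d:\ 0\le x_1+x_2\le1,\ \ 0\le x_3\le1\},
$$
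and define
\begin{equation}\label{eq:weights}
w=\one_T,
\qquad
v(x)=\frac{(1+|x_1+x_2|)^{2p-1}}{(1+|x_3|)^{2p+1}}.
\end{equation}
Both weights are locally integrable, since $w$ is bounded and $v$ is continuous. Moreover $v>0$, and
$$
\sigma(x)=v(x)^{-1/(p-1)}=\frac{(1+|x_3|)^{3p'-1}}{(1+|x_1+x_2|)^{p'+1}}.
$$

\begin{proposition}\label{prop:Ap}
The weights \eqref{eq:weights} satisfy $A_{p,d}^+(w,v)\le C_p$.
\end{proposition}

\begin{proof}
Fix $a\in\R^d$ and $h>0$, and put $s=a_1+a_2$. We may assume that $Q^-$ meets $T$, since otherwise $w(Q^-)=0$. Then $s\ge0$ and $0\le a_3\le1+h$. Hence every $y\in Q^+$ satisfies $y_1+y_2\ge0$ and $0\le y_3\le1+2h$, so
\begin{equation}\label{eq:pointwise}
\sigma(y)\le(2+2h)^{3p'-1}(1+y_1+y_2)^{-p'-1},
\qquad y\in Q^+.
\end{equation}
If $h\le1$, then $\sigma\le C_p$ on $Q^+$. Since $w\le1$, this gives $w(Q^-)\sigma(Q^+)^{p-1}\le C_ph^{dp}$.

Now let $h>1$. If $x\in T\cap Q^-$, then $-a_2\le-x_2\le x_1\le a_1$, so $x_1$ lies in an interval of length $s$. Once $x_1$ is given, each of $x_2$ and $x_3$ lies in an interval of length one, and each remaining coordinate lies in an interval of length $h$. Thus
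\begin{equation}\label{eq:wQ}
w(Q^-)\le s\,h^{d-3}.
\end{equation}
Integrating \eqref{eq:pointwise}, with $y_1=a_1+t_1$ and $y_2=a_2+t_2$, we get
\begin{equation}\label{eq:sigmaQ}
\sigma(Q^+)
\le(4h)^{3p'-1}h^{d-2}\int_0^\infty\!\!\int_0^\infty\frac{dt_1\,dt_2}{(1+s+t_1+t_2)^{p'+1}}
=C_p\,h^{3p'+d-3}(1+s)^{1-p'}.
\end{equation}
Since $p'(p-1)=p$ and $(1-p')(p-1)=-1$, it follows that
$$
w(Q^-)\,\sigma(Q^+)^{p-1}
\le C_p\,\frac{s}{1+s}\,h^{d-3}\,h^{3p+(d-3)(p-1)}
\le C_p\,h^{dp}.
$$
This proves the proposition.
\end{proof}

\section{Proof of the main theorem}

\subsection{Failure of the weak-type inequality}

For an integer $N\ge3$, let
$$
B_N=[-N,3N]^2\times[N,2N]^{d-2},
\qquad
f_N(y)=\frac{\one_{B_N}(y)}{(1+|y_1+y_2|)^2},
$$
and
$$
E_N=\{x\in T:\ 0\le x_j\le N\ \text{ for all } j\ne2\}.
$$
Then $w(E_N)=N^{d-2}$.

\begin{lemma}\label{lem:test}
For every $x\in E_N$,
\begin{equation}\label{eq:lower}
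M_d^+f_N(x)>2^{-d}N^{-2}\log(N/2).
\end{equation}
Moreover,
\begin{equation}\label{eq:norm}
\|f_N\|_{L^p(v)}^p\le8N^{d-2-2p}\log(1+6N).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in E_N$. Then $0\le x_1\le N$ and $-N\le x_2\le1$, while $0\le x_j\le N$ for $j\ge3$. Therefore
$$
\bigl(x+[0,2N]^d\bigr)\cap B_N=[x_1,x_1+2N]\times[x_2,x_2+2N]\times[N,2N]^{d-2}.
$$
Averaging $f_N$ over $x+[0,2N]^d$ and using $0\le x_1+x_2\le1$, we obtain
$$
M_d^+f_N(x)
\ge\frac{N^{d-2}}{(2N)^d}\int_0^{2N}\!\!\int_0^{2N}\frac{dt_1\,dt_2}{(2+t_1+t_2)^2}
=2^{-d}N^{-2}\log\frac{(N+1)^2}{2N+1}.
$$
This implies \eqref{eq:lower}. On $B_N$ we have $y_3\ge N$ and $|y_1+y_2|\le6N$. Hence
$$
\int_{\R^d}f_N^p\,v
\le N^{-2p-1}\int_{B_N}\frac{dy}{1+|y_1+y_2|}
\le N^{-2p-1}\cdot N^{d-2}\cdot4N\int_{-6N}^{6N}\frac{du}{1+|u|},
$$
which is \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the weights \eqref{eq:weights}. Proposition~\ref{prop:Ap} gives $A_{p,d}^+(w,v)<\infty$. By Lemma~\ref{lem:test} and $w(E_N)=N^{d-2}$,
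\begin{equation}\label{eq:ratio}
\frac{\|M_d^+f_N\|_{L^{p,\infty}(w)}^p}{\|f_N\|_{L^p(v)}^p}
\ge\frac{\bigl(2^{-d}N^{-2}\log(N/2)\bigr)^pN^{d-2}}{8N^{d-2-2p}\log(1+6N)}
=\frac{(\log(N/2))^p}{2^{dp+3}\log(1+6N)}.
\end{equation}
Because $p>1$, the right-hand side tends to infinity as $N\to\infty$.
\end{proof}

\subsection{Extension to restricted weak type}

This subsection is not needed for Theorem~\ref{thm:main}. Berra~\cite{Berra} characterized the weak-type inequality for $M_2^+$ on indicator functions by a condition that follows from $A_{p,2}^+(w,v)<\infty$ by H\"older's inequality. The same implication between the conditions holds in every dimension. The next result therefore shows that his characterization also fails for $d\ge3$ and $p>1$. The idea is to replace $f_N$ by the indicator of a set of density $f_N$.

\begin{proposition}\label{prop:restricted}
Let $w=\one_T$. There is a positive, locally bounded weight $\widetilde v$ such that $A_{p,d}^+(w,\widetilde v)<\infty$ and
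$$
\sup_F\frac{\|M_d^+\one_F\|_{L^{p,\infty}(w)}}{\widetilde v(F)^{1/p}}=\infty,
$$
where $F$ ranges over the bounded sets of positive measure.
\end{proposition}

\begin{proof}
Put $\rho(y)=1+|y_1+y_2|$ and $G=\{y\in\R^d: y_3-\lfloor y_3\rfloor\le\rho(y)^{-2}\}$. Every segment of length one in the $y_3$-direction meets $G$ in a set of length $\rho^{-2}$. Define
$$
\widetilde v(y)=\rho(y)(1+|y_3|)^{-2p-1}\quad\text{for } y\in G,
\qquad
\widetilde v(y)=1\quad\text{for } y\notin G.
$$
Then $\widetilde\sigma:=\widetilde v^{-1/(p-1)}\le1+\rho^2\sigma\one_G$. If $Q^-$ meets $T$, then \eqref{eq:pointwise} gives
$$
\widetilde\sigma\le1+(2+2h)^{3p'-1}\rho^{1-p'}\one_G\qquad\text{on } Q^+.
$$
For $h\le1$ this is at most $C_p$, which suffices as before. For $h>1$, the integral of $\one_G$ over a $y_3$-interval of length $h$ is at most $2h\rho^{-2}$. The integral in \eqref{eq:sigmaQ} then yields
$$
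\widetilde\sigma(Q^+)\le h^d+C_p\,h^{3p'+d-3}(1+s)^{1-p'},
\qquad s=a_1+a_2.
$$
Using $w(Q^-)\le h^d$ for the first term and \eqref{eq:wQ} for the second, we get $w(Q^-)\widetilde\sigma(Q^+)^{p-1}\le C_ph^{dp}$.

Let $F_N=G\cap B_N$. The functions $\one_{F_N}$ and $f_N$ have the same integral in $y_3$ over $[N,2N]$, so the proof of \eqref{eq:lower} applies to $\one_{F_N}$. Also,
$$
\widetilde v(F_N)\le N^{-2p-1}\int_{B_N}\rho\,\one_G=N^{-2p-1}\int_{B_N}\rho^{-1}\le8N^{d-2-2p}\log(1+6N).
$$
Thus \eqref{eq:ratio} holds with $\one_{F_N}$ and $\widetilde v$ in place of $f_N$ and $v$.
\end{proof}

\end{document}
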